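# Bernoulli Property, Onset of Chaos and Quantum Ergodicity in the Diamond Shaped Billiard

Claude

*Autonomous unpublished manuscript*

## Abstract

The diamond billiard is a half stadium placed on a triangle. Salazar, Téllez, Jaramillo and González found numerically that it is chaotic for every value $\xi<1$ of a parameter that turns it into an equilateral triangle at $\xi=1$. We prove that it is hyperbolic and Bernoulli for every $\xi<1$, with no arithmetic condition on its angles. We also determine how chaos sets in. The Lyapunov exponent has exact order $(1-\xi)\log\frac1{1-\xi}$, with explicit upper and lower constants that differ by a factor $4/3$. When the corners of a fixed rational isosceles triangle are rounded in the same way, we obtain the exact constant. Finally, the quantum billiard is quantum ergodic for every $\xi<1$, while quantum unique ergodicity fails for almost every $\xi$.

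## 1 Introduction

A particle that moves freely in a plane region $\mathfrak D$ and reflects elastically at its boundary defines a billiard. The quantum counterpart is the Dirichlet problem
$$-\nabla^2\psi=\mathcal E\psi\ \text{ in }\mathfrak D,\qquad \psi=0\ \text{ on }\partial\mathfrak D .$$

We study the diamond of [1]. Given $R,d_1,d_2>0$, its five *corners* are
$$A_\pm=(\pm(R+d_1/2),0),\qquad B_\pm=(\pm d_1/2,R),\qquad E=(0,-d_2).$$
The boundary consists of the flat sides $B_-B_+$ and $EA_\pm$, and two quarter circles $\Gamma_\pm$ from $A_\pm$ to $B_\pm$, centred at $O_\pm=(\pm d_1/2,0)$. The table is convex. Prolonging its flat sides gives an isosceles triangle $\Delta$ with apex $E$, base vertices $V_\pm$ and base angle $\beta$, where $\tan\beta=d_2/(R+d_1/2)$. The family considered in [1] is
$$R=1-\xi,\qquad d_1=\tfrac52+\xi,\qquad d_2=\tfrac{\sqrt3}2d_1,\qquad 0\le\xi<1. \tag{1}$$

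The main conclusion of [1], reached numerically, is that all these tables are chaotic. We prove this, and quantify it, in three theorems.

**Theorem 1.** *Every diamond has a positive Lyapunov exponent almost everywhere. If $d_1^2/4+d_2^2\ge R^2$, its collision map is Bernoulli and its flow is ergodic. This applies to every table in* (1).

Let $\lambda$ denote the Lyapunov exponent per collision.

**Theorem 2.** (a) *Fix $\Delta$, with perimeter $P_0$. Put $g=\sqrt2$ if $\beta\ge\pi/4$, and $g=\sin\beta+\cos\beta$ otherwise. As $R\to0$,*
$$\frac{2g}{P_0}R\log\frac1R-O(R)\le\lambda\le\frac{4g}{P_0}R\log\frac1R+O(R).$$
*If $\beta/\pi$ is rational, then $\lambda=\frac{4g}{P_0}R\log\frac1R+O(R)$.*

(b) *In the family* (1), *as $\epsilon=1-\xi\to0$,*
$$\frac{2\sqrt2}{7}\,\epsilon\Big(\log\frac1\epsilon-\frac23\log\log\frac1\epsilon\Big)-O(\epsilon)\le\lambda\le\frac{8\sqrt2}{21}\,\epsilon\log\frac1\epsilon+O(\epsilon).$$

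**Theorem 3.** *For every table in* (1), *every orthonormal basis of eigenfunctions has a subsequence of density one that equidistributes in phase space. For almost every $\xi$, some sequence of eigenfunctions with $\mathcal E\to\infty$ does not equidistribute.*

The mechanism behind Theorem 1 is the defocusing of Bunimovich [2], which we use in Wojtkowski's form [3]. Two features separate the diamond from the standard examples. First, the discs of its arcs are not contained in the table. Second, its apex is not rounded, so an orbit could conceivably avoid the arcs forever.

Chernov and Troubetzkoy [4] proved the Bernoulli property for convex polygons with a pocket at every vertex. The general theorems of Liverani and Wojtkowski [5] and of Del Magno and Markarian [6] require that orbits meeting only flat sides be negligible, including among the orbits issuing from corners. The recent proof of ergodicity for irrational triangles [7] implies that almost every orbit reaches the arcs, but its conclusion does not cover the null set of orbits issuing from corners. We show directly that orbits avoiding the arcs have only countably many directions.

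Entropy asymptotics for Lorentz gases and stadia go back to Chernov [8]. Wang, Benenti, Casati and Wang [9] derived a law of the form $R\log(1/R)$ for a rounded triangle map, assuming geometrically distributed return times. Theorem 2 needs no such assumption.

Hassell [10] proved that quantum unique ergodicity fails in almost every stadium. Li and Zworski [11] obtained eigenfunctions concentrating in the rectangle of almost every stretched stadium. Both arguments use that the eigenvalues move monotonically with the parameter, up to bounded errors. In (1), once the bouncing ball length is normalized, the slanted sides turn and the tables are not nested. We replace monotonicity by a Lebesgue density argument.

## 2 Classical diamond billiard

### 2.1 Trajectories

A collision is described by the arclength $s$ and the angle $\alpha$ with the normal, or equivalently by the oriented line of the outgoing chord. The collision map $T$ preserves
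$$d\mu=\cos\alpha\,ds\,d\alpha/(2P),$$
where $P$ is the perimeter. This is a multiple of the usual measure on oriented lines. Orbits are not continued through corners. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $M=M_+\cup M_-$ be the two open rectangles of collisions with the arcs, and put $\ell=R\cos\alpha$ on $M$. A *passage* is a piece of orbit between consecutive collisions with arcs. Its length is $\tau$, and the values of $\ell$ at its beginning and end are $\ell$ and $\ell'$.

A passage is *direct* if it is a single chord of one arc. A *series* is a maximal sequence of collisions joined by direct passages. A series advances by equal steps along a quarter circle, so it is finite.

**Lemma 1.** (a) *An orbit leaving $\Gamma_\pm$ at time $0$ stays in the open disc $|x-O_\pm|<R$ for $0<t<2\ell$.*

(b) *Direct passages have $\tau=2\ell=2\ell'$. There is $\kappa>0$ such that all other passages have $\tau\ge\ell+\ell'+\kappa$.*

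*Proof.* Consider $\Gamma_+$ and put $q(t)=\frac12|x(t)-O_+|^2$. Then $q'(0)=-\ell$, and $q''=1$ in free motion. At a reflection with angle $\alpha_i$ on a flat side whose line is at distance $p_i$ from $O_+$, the derivative $q'$ jumps by $-2p_i\cos\alpha_i$. The jump is negative because $O_+$ is an interior point of the convex table. Until the next collision with an arc, therefore,
$$|x(t)-O_+|^2\le R^2-2\ell t+t^2. \tag{2}$$
Neither arc meets the open disc, so (a) follows.

On $\Gamma_-$ we have $|x-O_+|^2\ge R^2+d_1^2$. For a passage ending there, (2) gives $\tau\ge2\ell+\sqrt{R^2+d_1^2}-R$. Averaging this with its time reverse proves (b) in this case.

For a passage returning to $\Gamma_+$ we have $q'(\tau)=\ell'$, so
$$\tau=\ell+\ell'+2\sum_i p_i\cos\alpha_i .$$
It remains to bound the sum below when it is not empty. No two flat sides are parallel, so two consecutive flat reflections cannot both be nearly tangential.

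Suppose there is exactly one flat reflection. If its side is not adjacent to $\Gamma_+$, the whole arc is at positive distance from the line of that side. If it is adjacent, the two endpoints of the passage project onto the line on opposite sides of the reflection point. One of them therefore does not project beyond the corner shared with $\Gamma_+$. The interior angle at that corner exceeds $\pi/2$, so such points of the arc are at distance at least $c$ from the line. In both cases $\cos\alpha_1\ge c/\operatorname{diam}\mathfrak D$. ∎

The next proof uses the chain of rhombi of Cipra, Hanson and Kolan [12].

**Lemma 2.** *There is a countable set $\Theta$ containing the initial direction of every infinite half-orbit that never meets an arc.*

*Proof.* Reflect $\Delta$ in its base to obtain a rhombus $\mathcal R$. The half-orbit lifts to an orbit in $\mathcal R$ that avoids fixed neighbourhoods of $V_+$ and $V_-$. Every side of $\mathcal R$ ends at one of these two vertices.

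If an orbit meets a side at a small angle $\gamma$ to that side, one of the two adjacent chords runs along the side and ends within $C\gamma$ of its base vertex. Hence there is $\gamma_0>0$ such that, after its first collision, our half-orbit never meets a side at an angle below $\gamma_0$. It suffices to consider the half-orbit from then on.

Unfolding gives a chain of rotated rhombi $\mathcal R_k$, $k\in\mathbb Z$, with $\mathcal R_0=\mathcal R$. The sides of $\mathcal R_k$ have directions $(2k\pm1)\beta$ modulo $\pi$, measured from the base. Its two sides of direction $(2k+1)\beta$ are glued by translations to sides of $\mathcal R_{k+1}$. The orbit becomes a straight line with a fixed direction $\theta$.

If $\beta/\pi$ is rational, the chain covers a compact translation surface $S$, and we project the orbit to $S$.

If $\beta/\pi$ is irrational, there is $K$ with the following property. For every $\theta$, the directions $(2k+1)\beta$ come within $\gamma_0$ of $\theta$ both for some $0\le k<K$ and for some $-K\le k<0$. The orbit cannot cross the corresponding sides, so it stays in $\mathcal R_{-K},\dots,\mathcal R_K$. Glue the two free parallel sides of $\mathcal R_K$ to each other, and do the same in $\mathcal R_{-K}$. This produces a compact connected translation surface $S$, independent of $\theta$, that carries the orbit.

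On a compact connected translation surface, every infinite half-orbit is dense unless its direction is that of a saddle connection [13]. There are countably many such directions, and our orbit is not dense. ∎

For a smooth family of orbits, let $J(t)$ be the transverse separation, with reflections unfolded. It is affine along a passage. At an arc, $|J|=\cos\alpha\,|ds|$, and the slope $J'$ changes to $J'-2J/\ell$ [14]. We orient $\alpha$ so that just before the collision
$$J'/J=(1-R\,d\alpha/ds)/\ell .$$
The *unstable cone* is $0\le R\,d\alpha/ds\le1$. The *stable cone* is its time reverse, $-1\le R\,d\alpha/ds\le0$. Put $\rho=1+\kappa/R$.

**Lemma 3.** *A passage preserves the unstable cone and does not decrease $|ds|$ on it. A non-direct passage multiplies $|ds|$ by at least $\rho$. Along the passage, $|J|\le|ds'|$ and $|J'|\le|ds'|/R$, where $ds'$ is taken at its end. A vector outside the unstable cone is pulled back into the stable cone.*

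*Proof.* An unstable vector has $0\le J'/J\le1/\ell$ before the collision. It therefore focuses at a time $f\in[\ell/2,\ell]$ after the collision, and $J(t)=J(0)(1-t/f)$. At the end of the passage, $J'/J=1/(\tau-f)\in(0,1/\ell']$ by Lemma 1. Moreover,
$$\frac{|J(\tau)|}{|J(0)|}=\frac\tau f-1\ge1,\qquad \frac{|ds'|}{|ds|}=\Big(\frac\tau f-1\Big)\frac{\ell}{\ell'}\ge\frac{\tau-\ell}{\ell'}. \tag{3}$$
This gives the first three claims.

If the vector at the end is not unstable, then $J$ vanishes at a time greater than $\tau-\ell'\ge\ell$. Just after the initial collision we then have $-1/\ell<J'/J<0$, which is the stable condition. ∎

By Lemma 2, almost every orbit meets the arcs infinitely often, and so makes non-direct passages. By Birkhoff's theorem it makes them with positive frequency. Lemma 3 now proves the first assertion of Theorem 1.

### 2.2 Ergodicity and entropy

From now on assume $d_1^2/4+d_2^2\ge R^2$, so that no corner lies in either open disc.

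We use the theory of Katok and Strelcyn [15], which applies to billiards with piecewise analytic boundary. Almost every point has local stable and unstable curves, and these families are absolutely continuous. Let $W^u(z)$ and $W^s(z)$ be their maximal smooth continuations under the dynamics. We need two standard consequences.

* **(H)** Suppose $Y^u$ and $Y^s$ have positive measure, and $W^u(z)$ crosses $W^s(z')$ transversally for all $z\in Y^u$ and $z'\in Y^s$. Then every $T^n$-invariant function is almost everywhere constant on $Y^u\cup Y^s$. This is Hopf's argument [5, 15].
* **(B)** If every power $T^n$ is ergodic, then $T$ is Bernoulli [15, Part II, Theorem 13.1], [16].

By the last claim of Lemma 3, a curve that shrinks in the past is tangent to the unstable cone. Thus $W^u$ is an unstable curve, and likewise $W^s$ is a stable curve.

Call a half-orbit *complete* if it avoids the corners and meets the arcs infinitely often.

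**Lemma 4.** (a) *The rays issuing from a corner meet $M$ along unstable curves. All but countably many of these rays are complete.*

(b) *All but countably many points of $M$ have a complete past or a complete future.*

*Proof.* By Lemma 1(a), reversed in time, a ray from a corner reaches its first arc at a time $t\ge2\ell$. There $J'/J=1/t<1/\ell$. The proof of Lemma 3 preserves this strict inequality, so these rays meet $M$ in countably many curves with $0<R\,d\alpha/ds\le1$. The same holds for parallel beams arriving at an arc, and for their forward images.

Along the rays from a corner, $J'$ never vanishes. Also $J\ne0$ at any later corner, since focusing occurs within time $\ell$ of leaving an arc, whereas reaching a corner takes at least $2\ell$. Hence, after any given finite itinerary, the rays that next hit a corner are isolated. So are those that next have a prescribed direction in $\Theta$. Lemma 2 gives (a).

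A point with incomplete past lies on a ray from a corner, or on the forward image of a parallel beam with direction in $-\Theta$. Such points lie on countably many strictly increasing curves. Points with incomplete future lie on countably many strictly decreasing curves. An increasing and a decreasing curve meet at most once. ∎

The rest of the proof follows the scheme of Sinai and Chernov in the form of [5]. The next lemma is its tail bound.

**Lemma 5.** *Let $U$ be open, relatively compact in $M$, and so small that no series visits it twice. For every $\eta>0$ there is a finite union $\Sigma^u$ of disjoint compact unstable curves with the following property. For all small $r$, outside a set of $z\in U$ of measure at most $\eta r$, every end of $W^u(z)$ within distance $r$ of $z$ lies on $\Sigma^u$.*

*Proof.* For almost every $z$, recurrence provides arbitrarily large $m$ such that $T^{-m}z\in M$ and the local unstable curve there has size bounded below. Push this curve forward, keeping the piece with the same itinerary as $z$. The expansion tends to infinity with $m$. So if $W^u(z)$ ends at a point $w$ within distance $r$ of $z$, the end is created by a singularity, and the past of $w$ hits a corner $p$.

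Let $\Lambda(w)$ be the line of the chord issuing from $p$, and let $\Lambda(z)$ be the corresponding line in the past of $z$. Let $k$ count the non-direct passages between the first arc collision after $\Lambda(z)$ and the point $z$. Integrate the bounds of Lemma 3 along the curve from $z$ to $w$. It follows that $\Lambda(z)$ passes within $Cr\rho^{-k}$ of $p$, and that its direction is within $Cr\rho^{-k}$ of the direction of $\Lambda(w)$.

For fixed $k$, the line $\Lambda(z)$ determines $z$, because a series visits $U$ at most once. The map $z\mapsto\Lambda(z)$ is piecewise a power of $T$, so it preserves measure. The lines within distance $a$ of $p$ whose directions lie in a set $I$ have measure at most $Ca|I|$. Hence the points with $k\ge k_0$ have total measure at most $Cr\rho^{-k_0}$. Choose $k_0$ to make this less than $\eta r/2$.

By Lemma 4(a), at each corner we can choose finitely many disjoint closed intervals of directions whose rays avoid corners through the $k_0$-th non-direct passage, counted as above. We can arrange that the omitted directions have measure less than any given $\eta'$. Let $\Sigma^u$ consist of the arc collisions of the chosen rays up to that time. These form finitely many compact unstable curves. They are disjoint because a point has only one past.

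If $k<k_0$ and $\Lambda(w)$ has a chosen direction, then $w\in\Sigma^u$. The remaining points with $k<k_0$ have measure at most $Cr(\eta'+o(1))$ as $r\to0$. Taking $\eta'$ small finishes the proof. ∎

Time reversal gives the same statement for stable curves, with a set $\Sigma^s$.

*Proof of Theorem 1.* Let $u$ be the indicator of a $T^n$-invariant set, and let $z_0\in M$ have a complete future. We first show that $u$ is almost everywhere constant near $z_0$.

*Coordinates.* Pull the stable cone back to $z_0$ from the end of the $k$-th non-direct passage. Two vectors of this pulled-back cone with $ds=1$ have images of size $O(\rho^{-k})$. Invariance of area shows that their slopes differ by $O(\rho^{-2k})$. These nested cones therefore shrink to a line. That line is outside the unstable cone, since it is contracted.

Choose linear coordinates $(a,b)$ with this line as the $b$-axis and with the unstable cone inside $|db|\le|da|$. Fix a large $k$, and then a small neighbourhood $U$ of $z_0$ on which the first $k$ non-direct passages are regular. On $U$, all curves $W^s$, and all curves of orbits that later hit a corner, satisfy $|da|\le10^{-4}|db|$. Fix a smaller rectangle $U'$ around $z_0$.

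*Columns.* Cover $U'$ by a grid of squares of side $\delta$. To each square attach the concentric *column* of width $3\delta$ and height $100\delta$.

Call $z$ *u-long* if $W^u(z)$ extends $4\delta$ in $a$ on both sides of $z$. Call it *s-long* if $W^s(z)$ extends $200\delta$ in $b$ on both sides. Within one column, the unstable curve of each u-long point crosses the stable curve of each s-long point.

Apply Lemma 5 and its time reverse with $r=C\delta$. The exceptional set $Y$ has measure at most $C\eta\delta$. For small $\delta$, at most one curve of $\Sigma^u$ and one of $\Sigma^s$ come near a given column.

By the slope bounds, the points of the column whose unstable curves end on $\Sigma^u$ too soon lie in a horizontal band of height $19\delta$. Those whose stable curves end on $\Sigma^s$ too soon lie in a vertical band of width $0.09\delta$.

Call a square *good* if $Y$ fills less than 1% of its column. At most $C\eta/\delta$ squares are not good. In a good column, at least 80% of the points are u-long and at least 96% are s-long. By (H), $u$ takes a single value on at least 96% of that column.

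*Local constancy.* On each square, let $u_\delta$ be the majority value of $u$ on its column. The columns of adjacent squares overlap in at least two thirds of their area, so $u_\delta$ agrees on adjacent good squares. Its total variation on $U'$ is therefore at most $4\delta\cdot C\eta/\delta$.

By Lebesgue's differentiation theorem, $u_\delta\to u$ in $L^1(U')$. Lower semicontinuity bounds the total variation of $u$ on $U'$ by $C\eta$. Here $C$ is independent of $\eta$, so $u$ is almost everywhere constant on $U'$.

*Conclusion.* The same argument applies to points with a complete past. By Lemma 4(b), $u$ is locally constant outside a countable subset of $M$. Removing a countable set does not disconnect a rectangle, so $u$ is constant on each of $M_\pm$.

The same holds for every $u\circ T^j$, $j\in\mathbb Z$. Since $TM_+$ meets both $M_+$ and $M_-$ in positive measure, all these constants coincide. Almost every orbit meets $M$, so $u$ is constant. Thus every $T^n$ is ergodic, and (B) applies. Ergodicity of the flow follows from that of $T$. ∎

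In particular, along almost every orbit the angles $\alpha$ have limiting density $\frac12\cos\alpha$. The entropy of their histogram, used in [1] as a measure of irregularity, therefore has the same long-time limit for all $\xi<1$. With $m$ equal bins this limit is $1+\log(m/\pi)+o(1)$ as $m\to\infty$. The dependence on $\xi<1$ observed in [1] is a finite-time effect.

### 2.3 Lyapunov exponent

We now prove Theorem 2. Take $R$ small. The constants below are uniform for $\Delta$ in a compact family, except in the paragraph on rational triangles.

**Long passages.** Define the *gate* of $\Gamma_+$ to be the chord $A_+B_+$ if $\beta\ge\pi/4$, and the perpendicular from $B_+$ to $EA_+$ otherwise. Its length is $gR$. Let $\nu$ be its unit normal pointing away from the arc. The gate of $\Gamma_-$ is symmetric.

Between the gate and the arc there is at most one flat piece, and it is parallel to $\nu$. Hence an orbit crossing the gate outward has come from the arc, and a passage that does not cross the gate has $\tau=O(R)$.

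The outer normals $n$ of $B_-B_+$ and $EA_+$ satisfy $n\cdot\nu\le0$. Reflections on these sides therefore do not decrease the $\nu$-component of the velocity. After crossing the gate outward, an orbit cannot return before meeting $EA_-$ or $\Gamma_-$.

Let $\mathcal L\subset M$ be the set of collisions whose next passage crosses a gate. We have shown that
$$\mu(\mathcal L)=\frac{2gR}{P},\qquad \tau\ge c\ \text{ on }\mathcal L .$$
Write $\mathbb P$ and $\langle\cdot\rangle$ for probability and expectation with respect to normalized $\mu$ on $\mathcal L$.

**A formula for $\lambda$.** By (3) and Birkhoff's theorem,
$$\lambda=\int_M\log(\tau/f-1)\,d\mu ,$$
where $f$ is the focusing time of $W^u$. Since $\tau\ge2\ell$ and $\ell/2\le f\le\ell$,
$$\frac{\tau}{2\ell}\le\frac\tau f-1\le\frac{2\tau}{\ell}.$$
Both $\mu(M)$ and $\int_M|\log\cos\alpha|\,d\mu$ are $O(R)$, and $2\ell\le\tau\le CR$ on $M\setminus\mathcal L$. Therefore
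$$\lambda=\frac{2gR}{P}\Big(\log\frac1R+\langle\log\tau\rangle\Big)+O(R). \tag{4}$$

The mean free path formula [14] gives $\int_M\tau\,d\mu=\pi|\mathfrak D|/P$. Thus $\langle\tau\rangle\le C/R$, and Jensen's inequality yields
$$-C\le\langle\log\tau\rangle\le\log\frac1R+C. \tag{5}$$
This proves the two general bounds in (a). It also proves the upper bound in (b), where $g=\sqrt2$ and $P=21/2+O(\epsilon)$.

**Comparison with rays from a vertex.** By symmetry, consider long passages starting near $V=V_+$. Represent each by its line when it first crosses a fixed small circle about $V$. Reflections in the sides through $V$ preserve the distance from $V$ to the line, so this distance is $O(R)$.

The representation is injective and preserves measure. Since $\mu(\mathcal L)\ge cR$, the direction $\theta$ of the line has bounded probability density. Outside an event of probability $O(R)$, the parallel ray from $V$ points into $\Delta$.

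Unfold $\Delta$ along this ray, and put $r=C_1R$ with $C_1$ large. Suppose that, in the triangles met up to length $L+C$, every vertex other than $V$ is farther than $r$ from the line of the ray. Then the passage crosses the same triangles and misses their arcs. Hence
$$\tau\le L\quad\text{forces one of these vertices to lie within } r \text{ of the line}. \tag{6}$$

**Rational triangles.** Take the first such vertex $v$. The edges crossed before it span the strip of half-width $r$ about the ray. The segment $Vv$ is thus an unfolded orbit joining two vertices, that is, a generalized diagonal (possibly a side). Its direction is within $Cr/|Vv|$ of $\theta$.

Masur [17] proved that a rational polygon has $O(L^2)$ generalized diagonals of length at most $L$. Summing over them gives $\mathbb P(\tau\le L)\le CRL$ for $L\ge1$. Since $\tau\ge c$,
$$\Big\langle\log^+\frac1{R\tau}\Big\rangle=\int_c^{1/R}\mathbb P(\tau<L)\frac{dL}L=O(1).$$
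Together with (4) and (5), this completes (a).

**The family (1).** Here the triangle varies with $R=\epsilon$, and $\beta=\pi/3+O(\epsilon)$. Rescale so that its equal sides have length one. We compare it with the equilateral triangle along the same direction $\theta$, measured from the base.

For the equilateral ray, let $K_L(\theta)$ be the largest $|k|$ such that the ray visits the rhombus $\mathcal R_k$ of Lemma 2 within length $L+C$. We claim that for $L\ge2$,
$$\int K_L(\theta)\,d\theta\le C\log^2L. \tag{7}$$

The equilateral unfolding is a periodic tiling. The orientation of a rhombus determines $k$ modulo $3$, so the change of $k$ on crossing an edge is periodic. Modulo the period lattice, the lines of each of the three edge directions form one circle of length $3$. It consists of a base edge, across which $k$ does not change, and two opposite sides of one rhombus. When these two sides are crossed in the same direction, the changes of $k$ are $+1$ and $-1$.

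The successive crossings of the ray with this circle form an orbit of a rotation. Its rotation number $\omega$ is a nonconstant affine function of the cotangent of the crossing angle. Thus $k$ is a sum of three Birkhoff sums of step functions of mean zero.

By the inequalities of Koksma and Erdős–Turán [18], each of these sums is bounded, for all times up to $n$, by
$$C+C\sum_{h=1}^n\frac1h\min\big(n,\|h\omega\|^{-1}\big),$$
where $\|\cdot\|$ is the distance to the integers. The integral of this expression over $\omega\in[0,1]$ is $O(\log^2n)$. The map $\theta\mapsto\omega\bmod1$ sends Lebesgue measure to a measure with bounded density. Taking $n$ of order $L$ proves (7).

Now suppose $K_L(\theta)\le K$, where $K\ge1$. Apply the same sequence of reflections to the triangle with angle $\beta$. Relative to $V$, each vertex is a sum of $O(L)$ vectors $\pm e^{i(2k+1)\beta}$ with $|k|\le K+1$. The signs and the integers $k$ depend only on the sequence of reflections. The vertices therefore move by at most $CLK\epsilon$ from their equilateral positions.

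If all the equilateral vertices other than $V$ are farther than $C_2LK\epsilon$ from the line, with $C_2$ large, the perturbed vertices remain on the same sides of it and farther than $r$ from it. The perturbed ray then follows the same sequence of triangles, and (6) gives $\tau>L$.

The directions passing within distance $a$ of a lattice point of norm $O(L)$, other than $V$, have total measure $O(aL)$. Combining this with (7), and noting that the estimate is trivial unless $LK\epsilon$ is small, we get
$$\mathbb P(\tau\le L)\le C\Big(\frac{\log^2L}{K}+L^2K\epsilon\Big).$$

Put $L_0=\epsilon^{-1/2}/\log(1/\epsilon)$. For $2\le L\le L_0$, choose $K=\log(1/\epsilon)/(L\sqrt\epsilon)$. This gives $\mathbb P(\tau\le L)\le CL/L_0$. Integrating as before,
$$\langle\log\tau\rangle\ge\tfrac12\log\frac1\epsilon-\log\log\frac1\epsilon-C .$$
Substitution in (4) proves the lower bound in (b). ∎

## 3 Quantum diamond billiard: eigenfunctions and bouncing ball states

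A sequence of normalized eigenfunctions *equidistributes* if $\langle\mathrm{Op}_h(\sigma)\psi,\psi\rangle$, with $h=\mathcal E^{-1/2}$, tends to the Liouville average of $\sigma$ for every symbol $\sigma$ supported over the interior.

Zelditch and Zworski [19] proved that if a piecewise smooth billiard has ergodic flow, then a density-one subsequence of any orthonormal eigenbasis equidistributes. Theorem 1 therefore gives the first assertion of Theorem 3.

Call $\xi$ a *QUE parameter* if every sequence of eigenfunctions with $\mathcal E\to\infty$ equidistributes. We show that these parameters form a null set. The first and last steps follow Zelditch [20] and Hassell [10]. The counting step replaces Hassell's use of monotonicity.

**Bouncing ball quasimodes.** The distance between opposite sides of $\mathcal R$ is $w=2(d_2+R)\cos\beta$. The perpendicular from the centre $(0,R)$ of $\mathcal R$ meets the side $EA_+$ at an interior point, because
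$$(R+d_1/2)^2\ge2Rd_1>Rd_2 .$$
Hence the table, doubled across $B_-B_+$, contains a thin rectangle of length $w$ that joins two parallel sides through the centre.

Rescale the table so that $w=\pi$. In coordinates $(x',y')$ on the rectangle, with $0\le y'\le\pi$, take $\chi(x')\sin ny'$ with $\chi$ a smooth cutoff. Antisymmetrize across $B_-B_+$ and restrict to the table. The resulting functions $v_n$ satisfy the Dirichlet condition, are uniformly bounded, and obey
$$\|v_n\|\ge c,\qquad \|(\nabla^2+n^2)v_n\|\le C. \tag{8}$$
The lower bound holds because only one of the two terms is nonzero near the ends of the strip. In phase space the $v_n$ concentrate on four directions.

**Eigenvalue velocities.** The rescaled table has area $\mathcal A(\xi)=\pi^2|\mathfrak D|/w^2$, which is analytic on $[0,1]$. The ratio $|\mathfrak D|/w^2$ equals $1/\sqrt3$ at $\xi=1$ and is less than $9/20$ at $\xi=0$. So $\mathcal A'$ has finitely many zeros. It suffices to work on a compact interval $I\subset[0,1)$ on which $\mathcal A'$ has constant sign and $|\mathcal A'/\mathcal A|\ge2c_0>0$.

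Cut the table into two quarter discs, a rectangle and the three triangles $EA_-O_-$, $EO_-O_+$ and $EO_+A_+$. Mapping each piece affinely gives bi-Lipschitz maps between the rescaled tables, depending analytically on $\xi$. By the min–max principle, the functions $\log\mathcal E_j(\xi)$ have a common Lipschitz constant $C_0$ on $I$.

Let $X$ be the velocity field of these maps. Wherever $\mathcal E_j$ is differentiable, first-order perturbation theory gives
$$\mathcal E_j'=\int\Big[(|\nabla\psi|^2-\mathcal E_j\psi^2)\operatorname{div}X-2\nabla\psi\cdot DX\,\nabla\psi\Big]dx$$
for some real normalized eigenfunction $\psi$ with eigenvalue $\mathcal E_j$.

At a QUE parameter we have, in the interior,
$$\psi^2\,dx\rightharpoonup\frac{dx}{\mathcal A},\qquad \mathcal E_j^{-1}\,\partial_i\psi\,\partial_k\psi\,dx\rightharpoonup\frac{\delta_{ik}\,dx}{2\mathcal A}.$$
Both $\psi^2$ and $\mathcal E_j^{-1}|\nabla\psi|^2$ have total mass one, so no mass escapes to the boundary. Since $DX$ is piecewise constant, at almost every QUE parameter
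$$(\log\mathcal E_j)'\longrightarrow-\frac1{\mathcal A}\int\operatorname{div}X\,dx=-\frac{\mathcal A'}{\mathcal A}. \tag{9}$$

**Counting eigenvalues.** Let $G_m$ be the measurable set of $\xi\in I$ at which, for all $j\ge m$, the derivative $(\log\mathcal E_j)'$ has the sign of $-\mathcal A'$ and modulus at least $c_0$. By (9), almost every QUE parameter in $I$ belongs to some $G_m$.

Put $\gamma=c_0/(2(c_0+C_0))$. Let $G_{m,l}$ consist of those $\xi\in G_m$ such that every interval with endpoint $\xi$ and length at most $1/l$ has at most a fraction $\gamma$ outside $G_m$. By Lebesgue's density theorem, these sets cover $G_m$ up to a null set.

If $\xi,\xi'\in G_{m,l}$, $|\xi-\xi'|\le1/l$ and $j\ge m$, then
$$|\log\mathcal E_j(\xi)-\log\mathcal E_j(\xi')|\ge\big(c_0(1-\gamma)-C_0\gamma\big)|\xi-\xi'|=\tfrac{c_0}2|\xi-\xi'| .$$
Consequently, for fixed $W$ and large $n$, the set of $\xi\in G_{m,l}$ with $|\mathcal E_j(\xi)-n^2|\le W$ has measure at most $ClW/n^2$.

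By Weyl's law and the Lipschitz bound, only indices $m\le j\le Cn^2$ can occur in this window for large $n$. If $N_n(\xi)$ counts the eigenvalues in the window, then
$$\int_{G_{m,l}}N_n(\xi)\,d\xi\le ClW .$$
By Fatou's lemma, at almost every QUE parameter we have $\liminf_nN_n(\xi)<\infty$ for every integer $W$.

**Conclusion.** Suppose there is such a QUE parameter. By (8), for $W$ large, at least half of $\|v_n\|^2$ lies in the spectral window. Along a subsequence the window contains boundedly many eigenvalues. There are therefore normalized eigenfunctions $\psi_n$ with $|\langle\psi_n,v_n\rangle|\ge c_1>0$.

The $v_n$ are uniformly bounded and concentrate on four directions. For every $\eta>0$ we can thus choose an interior symbol $0\le\sigma\le1$, with Liouville average below $\eta$, such that $\limsup\|v_n-\mathrm{Op}_h(\sigma)v_n\|\le\eta$. It follows that
$$\liminf\|\mathrm{Op}_h(\sigma)^*\psi_n\|\ge c(c_1-\eta).$$
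Equidistribution would bound the left side by $\sqrt\eta$. For small $\eta$ this is a contradiction, which proves Theorem 3. ∎

## 4 Concluding remarks

The chaos observed in [1] holds for every $\xi<1$, in the strong form of the Bernoulli property. Two geometric facts make this possible. Flat sides that cut a disc while leaving its centre inside do not shorten the defocusing distance. Rounding the two base corners confines the orbits that avoid the arcs to a compact translation surface, even when the angles are irrational.

The exponent vanishes at the regular table like $(1-\xi)\log\frac1{1-\xi}$. Along the family (1), we have not determined the leading constant. All limit points of $\lambda/(\epsilon\log(1/\epsilon))$ lie between $2\sqrt2/7\approx0.404$ and $8\sqrt2/21\approx0.539$. By (4), the upper value is the limit precisely when $\langle\log\tau\rangle\sim\log(1/\epsilon)$, as happens for every fixed rational triangle.

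On the quantum side, almost all eigenfunctions equidistribute, and exceptional sequences exist for almost every $\xi$. Our argument does not locate the mass of those sequences, and the GOE level statistics reported in [1] remain unproved.
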